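\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{The necessity of the non-lattice condition for\\ randomly biased walks on subcritical trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\G{\mathbb{G}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\diam{\operatorname{diam}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}

\begin{document}
\maketitle

\begin{abstract}
The mean time that a biased random walk needs to escape from a subcritical Galton-Watson tree is determined by the total conductance of the tree. Ben Arous and Hammond showed that this conductance has a pure power-law tail when the edges carry independent biases whose logarithms are non-lattice. We prove a converse. For a lattice law of biases, the tail is not even regularly varying, unless the biases are algebraic numbers and the tail exponent is a non-integer rational. For any given law of biases, the non-lattice condition is thus necessary and sufficient, except for at most countably many values of the mean offspring number. An example shows that exceptions do occur. The proof treats the Laplace transform of the conductance as an invariant curve of a family of holomorphic contractions.
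\end{abstract}

\section{Introduction}

A field that drives a particle through a disordered medium also drives it into dead ends, so that a strong field may slow the particle down. This was predicted by physicists \cite{BD}. It was proved by Lyons, Pemantle and Peres \cite{LPP} for supercritical Galton-Watson trees with leaves, in which the dead ends are subcritical trees. When all edges have the same bias, trapping times tend to gather near the powers of this bias. The resulting log-periodic oscillations have been seen in simulations \cite{SS}. Ben Arous, Fribergh, Gantert and Hammond \cite{BAFGH} proved that, for large bias, they prevent the rescaled hitting times on the tree from converging. Ben Arous and Hammond \cite{BAH} removed the oscillations by giving the edges independent biases with a non-lattice law. The total conductance of a trap then has a pure power-law tail, from which Hammond \cite{Ham} derived stable limit laws.

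We ask whether the non-lattice condition is needed. For the weight of a single deepest vertex it plainly is, since in the lattice case this weight lies in a geometric progression. But the total conductance is this weight multiplied by a random factor coming from the other vertices near the bottom of the tree, and this factor could spread the mass evenly between successive terms of the progression. We show that it can do so only under an arithmetic coincidence.

We begin with the model, which is that of \cite{BAH}.

\begin{definition}
Let $T$ be a Galton-Watson tree with offspring law $h=(h_k)_{k\ge0}$, whose edges carry independent biases of law $\nu$. The weight $\omega(v)$ of a vertex $v$ is the product of the biases on the path from the root to $v$, the root having weight one. The total conductance, or weight, of $T$ is $\omega(T)=\sum_{v}\omega(v)$.
\end{definition}

The randomly biased walk is the reversible walk for which the edge from $v$ to its parent has conductance $\omega(v)$. If the root is also given a parent, the walk started at the root reaches this parent in mean time $2\omega(T)-1$.

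\begin{hyp}\label{hyph}
The law $h$ has mean $m\in(0,1)$, and its generating function $f(y)=\sum_k h_ky^k$ has radius of convergence greater than one.
\end{hyp}

\begin{hyp}\label{hypnu}
The law $\nu$ has compact support in $(1,\infty)$.
\end{hyp}

\begin{definition}
The exponent $\chi>0$ is the solution of $m\int y^\chi\,\nu(dy)=1$. The law $\nu$ is non-lattice if $\log\operatorname{supp}\nu$ generates a dense subgroup of $\R$. Otherwise it is lattice, and we may write
\begin{equation}\label{lattice}
\nu=\sum_{j=1}^J\nu_j\delta_{b^j},\qquad b>1,\quad \nu_J>0.
\end{equation}
\end{definition}

Theorem 2 of \cite{BAH} states that, under these hypotheses, a non-lattice law $\nu$ gives
\begin{equation}\label{pure}
\P\big(\omega(T)>u\big)\sim d_1u^{-\chi}\quad\text{as $u\to\infty$, for some $d_1\in(0,\infty)$.}
\end{equation}
Jelenkovi\'c and Olvera-Cravioto \cite{JO1,JO2} obtain such asymptotics for much more general weighted trees, by extending Goldie's implicit renewal theorem \cite{Goldie}. In the lattice case, renewal theory replaces $d_1$ by a log-periodic function \cite{Grinc,JO2,Kevei}. The formula for this function involves the unknown distribution, and does not reveal whether the function is constant. For the equation $X\overset{d}{=}AX+B$, Kevei \cite{Kevei} showed that every admissible periodic function, constants included, arises for some law of $(A,B)$, and he asked for conditions under which it is constant. Our main result addresses this question for $\omega(T)$.

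\begin{theorem}\label{thmmain}
Assume Hypotheses \ref{hyph} and \ref{hypnu}. Suppose that $\chi$ is irrational, or that $\chi$ is an integer, or that the support of $\nu$ contains a transcendental number. Then the following are equivalent.
\begin{enumerate}
\item The law $\nu$ is non-lattice.
\item The pure power law \eqref{pure} holds.
\item The function $u\mapsto\P(\omega(T)>u)$ is regularly varying at infinity.
\end{enumerate}
When these fail,
$$
0<\liminf_{u\to\infty}u^\chi\,\P\big(\omega(T)>u\big)<\limsup_{u\to\infty}u^\chi\,\P\big(\omega(T)>u\big)<\infty.
$$
\end{theorem}

The lattice may be arbitrarily fine, and the biases need not be large. For a given $\nu$, the theorem covers every $h$ in Hypothesis \ref{hyph} whose mean lies outside an explicit countable set. When it applies and $\chi<2$, it shows that $\omega(T)$ is in the domain of attraction of a stable law precisely when $\nu$ is non-lattice.

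We will deduce Theorem \ref{thmmain} from the next result, which has no arithmetic hypothesis. It also shows that a non-constant oscillation is never real-analytic.

\begin{theorem}\label{thmrigid}
Assume Hypothesis \ref{hyph} and \eqref{lattice}. Suppose that
$$
u^\chi\,\P\big(\omega(T)>u\big)-q(u)\to0\qquad\text{as }u\to\infty,
$$
where $q$ is real-analytic on $(0,\infty)$ and $q(bu)=q(u)$. Then $q$ is constant, $b$ is algebraic, and $\chi\in\Q\setminus\Z$.
\end{theorem}

One would like to delete the arithmetic assumption from Theorem \ref{thmmain}. The statement then becomes false.

\begin{prop}\label{propexample}
Let $\nu=\delta_2$. There is an offspring law satisfying Hypothesis \ref{hyph}, with $m=2^{-1/2}$ and hence $\chi=1/2$, for which $\P(\omega(T)>u)\sim\sqrt{2/(3\pi u)}$.
\end{prop}

We do not determine which other algebraic $b$ and rational $\chi$ admit exceptions. Our results concern the conductance of one trap, and we make no claim about the walk on a supercritical tree, where a further averaging takes place.

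The constancy of log-periodic amplitudes is a recurring problem; Feng, Fu and Sun \cite{FFS} treat it for two network models, outside a discrete set of parameters. Our approach is closer to two known dichotomies. A solution of a linear Mahler equation is rational or has a natural boundary, by a theorem of Rand\'e (see \cite{BCR}, and \cite{BCZ} for the use of asymptotics at roots of unity). A Weierstrass-type function with analytic generator is analytic or has a fractal graph \cite{RS}. Those results concern linear equations with an integer base. Our equation is nonlinear, of arbitrary order, and has a real base.

\subsection{The structure of the paper}
Section \ref{seccurve} represents the Laplace transform of $\omega(T)$ as an invariant curve. In Section \ref{secreduce}, we isolate its leading singular part $\Psi$ at the origin, and reduce both theorems to two propositions on the continuation of $\Psi$ across the imaginary axis. Such a continuation imposes an analytic relation on the curve, which the dynamics carries along the axis. For transcendental $b$, we show in Section \ref{sectrans} that no relation can hold. For algebraic $b$, we carry the relation to an almost period of the Laplace transform, where it forces $\Psi$ to be algebraic. This is done in Section \ref{secalg}, with the choice of almost period deferred to Appendix \ref{appperiod}. Proposition \ref{propexample} is proved in Section \ref{secexample}.

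\section{The Laplace transform as an invariant curve}\label{seccurve}

From now on we assume Hypothesis \ref{hyph} and \eqref{lattice}. We write $\N=\{0,1,\dots\}$, $\T$ for the unit circle, $\sigma$ for the shift on sequences, and $\nu\cdot y=\sum_j\nu_jy_j$ for $y\in\C^J$. The positive constants $c$ and $C$ may change from line to line.

\subsection{Introducing phases}

Let $\varphi(t)=\E e^{-t\omega(T)}$ for $\re t\ge0$. Splitting the tree at its root gives
\begin{equation}\label{funeq}
\varphi(t)=e^{-t}f\Big(\sum_j\nu_j\varphi(b^jt)\Big).
\end{equation}

\begin{definition}
For $z\in\T^\N$ and $\re s\ge0$, let $\varphi_k=\varphi_k(z,s)$, $k\in\N$, be the solution in the closed unit disc of
$$
\varphi_k=z_ke^{-b^ks}f(\psi_k),\qquad \psi_k=\sum_j\nu_j\varphi_{k+j}.
$$
Set $\gamma_z(s)=(s,\varphi_0,\dots,\varphi_{J-1})\in\C^{J+1}$ and $a_k=a_k(z,s)=z_ke^{-b^ks}f'(\psi_k)$.
\end{definition}

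Since $|f'|\le m$ on the closed unit disc, the contraction principle gives a unique solution. It is continuous in $s$, holomorphic for $\re s>0$, and satisfies
\begin{equation}\label{lip}
|\varphi_k(z,s)-\varphi_k(z',s)|\le\sum_{j\ge0}m^{j/J}|z_{k+j}-z'_{k+j}|.
\end{equation}
For $\tau\in\R$, put $z^\tau=(e^{-ib^k\tau})_{k\in\N}$. Then $\sigma z^\tau=z^{b\tau}$, and $\varphi_k(z^\tau,s)=\varphi(b^k(s+i\tau))$ by \eqref{funeq}. We write $\gamma$ for $\gamma_{z^0}$, so that
$$
\gamma(s)=\big(s,\varphi(s),\dots,\varphi(b^{J-1}s)\big).
$$

Let $B(a)$ be the matrix of $y\mapsto(a\,\nu\cdot y,y_1,\dots,y_{J-1})$. As $\nu_J>0$,
\begin{equation}\label{matrix}
\|B(a)\|\le C,\qquad\|B(a)^{-1}\|\le C/|a|\qquad\text{for }0<|a|\le1.
\end{equation}
The derivative of $(\varphi_k,\dots,\varphi_{k+J-1})$ with respect to $(\varphi_{k+1},\dots,\varphi_{k+J})$ is $B(a_k)$. It degenerates at the zeros of $f'$. To measure this, set
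$$
F(z)=f'\big(\psi_0(z,0)\big),\qquad\lambda(\tau)=-\log|F(z^\tau)|\in[0,\infty].
$$

\begin{lemma}\label{lemlog}
\begin{enumerate}
\item Both $|\varphi_k|$ and $|a_k|$ are at most $\exp(-b^k\re s)$. There are constants $t_0$ and $C_0$ such that both are at least $\exp(-C_0b^k\re s)$ when $b^k\re s\ge t_0$.
\item We have $\sup_{x\in\R}\int_x^{x+1}\lambda(\tau)\,d\tau<\infty$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
The upper bounds are immediate. Note that $h_0>0$, and let $j_0=\min\{j:\nu_j>0\}$. As $b^k\re s\to\infty$, we have $\varphi_k\sim h_0z_ke^{-b^ks}$ and $\psi_k\sim\nu_{j_0}\varphi_{k+j_0}$, uniformly in the other parameters. The lower bounds follow, because $f'$ vanishes to at most finite order at zero.

The function $t\mapsto a_0(z^0,t)$ is holomorphic and bounded by one in the right half-plane, and has modulus $e^{-\lambda(\tau)}$ at $i\tau$. The Poisson inequality at $t_0+ix$ gives
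$$
\frac1\pi\int_\R\frac{t_0\,\lambda(\tau)}{t_0^2+(\tau-x)^2}\,d\tau\le C_0t_0,
$$
which proves the second part. $\Box$

\subsection{A family of contractions}

Choose $R_J>1$, smaller than the radius of convergence of $f$, with $f'(R_J)<1$. Then $1<f(R_J)<R_J$. We may thus choose radii $1<R_1<\dots<R_J$ and $\delta>0$ with $e^\delta f(R_J)<R_1$ and $e^\delta f'(R_J)<1$. Put
$$
\Omega=\{(s,y)\in\C\times\C^J:|s|<\delta,\ |y_j|<R_j\},\qquad D_+=\{|s|<\delta,\ \re s>0\}.
$$
We write $\|\cdot\|$ for the supremum norm on the space $H^\infty(\Omega)$ of bounded holomorphic functions. A function vanishes on $\gamma_z$ if it vanishes on $\gamma_z(D_+)$.

\begin{definition}
For $\zeta\in\T$ and $z\in\T^\N$, set
$$
\cF_\zeta(s,y)=\big(s/b,\ \zeta e^{-s/b}f(\nu\cdot y),\ y_1,\dots,y_{J-1}\big),\qquad\cF^n_z=\cF_{z_0}\circ\dots\circ\cF_{z_{n-1}}.
$$
\end{definition}

All the maps $\cF_\zeta$ send $\Omega$ into one compact subset of $\Omega$. They are uniform strict contractions for the norm $\max\{K|s|,\kappa|y_1|,\dots,\kappa^J|y_J|\}$, if $\kappa<1$ is close to one and $K$ is large. Hence $\cF_z^n$ has Lipschitz constant at most $Ce^{-cn}$ on $\Omega$. The definitions give
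\begin{equation}\label{invariant}
\cF^n_z\big(\gamma_{\sigma^nz}(s)\big)=\gamma_z(b^{-n}s).
\end{equation}
We will also need to know that the maps do not contract too much.

\begin{lemma}\label{lemdiam}
Let $S\subset\Omega$ be connected, with diameter $D$, and let $(s,y)\in S$. Then
$$
\diam\cF_\zeta(S)\ge cD\max\big\{|f'(\nu\cdot y)|^2,\,D^{C}\big\}.
$$
\end{lemma}
\noindent{\bf Proof.}
Let $S_1$ be the image of $S$ under $(s,y)\mapsto\nu\cdot y$. Either $D_1=\diam S_1\ge cD$, or one of $s,y_1,\dots,y_{J-1}$ varies by at least $cD$ on $S$. In the second case $\diam\cF_\zeta(S)\ge cD$, which suffices.

In the first case, we use $\diam\cF_\zeta(S)\ge c\diam f(S_1)$. Let $w\in S_1$, and let $c'$ be a small constant. By connectedness, $S_1$ has a point at distance $c'D_1|f'(w)|$ from $w$. Taylor's formula then gives $\diam f(S_1)\ge cD_1|f'(w)|^2$. Apply this with $w=\nu\cdot y$, and again with a point $w\in S_1$ at distance at least $cD_1$ from each of the finitely many zeros of $f'$ in $\{|w|\le R_J\}$. Such a point exists by connectedness, and satisfies $|f'(w)|\ge cD_1^C$. $\Box$

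\section{From the tail to analytic continuation}\label{secreduce}

The map $\cF_1$ fixes $x_*=\gamma(0)=(0,1,\dots,1)$. In the spirit of Koenigs' linearization, we take as coordinates near $x_*$ generalized eigenfunctions of
$$
\cL v=v\circ\cF_1,\qquad v\in H^\infty(\Omega).
$$
Let $\mu=b^{-\chi}$ and $\ell_j=m\sum_{k\ge j}\nu_k\mu^{j-k-1}>0$ for $1\le j\le J$. The definition of $\chi$ gives $\ell_1=1$, and hence the row vector $\ell$ satisfies $\ell B(m)=\mu\ell$.

\begin{lemma}\label{lemchart}
There is a finite-dimensional space $E\subset H^\infty(\Omega)$, mapped bijectively to itself by $\cL$, that contains a system $e=(e_0,\dots,e_J)$ of local coordinates at $x_*$ with the following properties. We have $e_0=s$ and $d_ye_1(x_*)=\ell$, and $e_1$ is a generalized eigenfunction of $\cL$ with eigenvalue $\mu$.
\end{lemma}
\noindent{\bf Proof.}
The operator $\cL$ is compact, by Montel's theorem. The bounded surjection $v\mapsto d_yv(x_*)$ intertwines $\cL$ with right multiplication by the invertible matrix $B(m)$. It therefore intertwines their Riesz projections. So each generalized left eigenvector of $B(m)$ is the image of a generalized eigenfunction of $\cL$ with the same non-zero eigenvalue. Lift in this way a basis that begins with $\ell$, obtaining $e_1,\dots,e_J$. Let $E$ be spanned by $s$ and by the iterates of these functions under $\cL$. $\Box$

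\begin{definition}
Set $\Psi=e_1\circ\gamma$, a holomorphic function on $D_+$. We call $\Psi$ continuable if it extends holomorphically across the segment $\{i\theta:0<\theta<\delta\}$.
\end{definition}

To relate $\Psi$ to the tail, let $r=\lfloor\chi\rfloor+1$ and $p(u)=u^\chi\P(\omega(T)>u)$. For $s>0$, put
\begin{equation}\label{defM}
M(s)=s^{r-\chi}\,\E\big[\omega(T)^re^{-s\omega(T)}\big]=\int_0^\infty(x^re^{-x})'\,x^{-\chi}\,p(x/s)\,dx.
\end{equation}
The kernel $(x^re^{-x})'x^{-\chi}$ is integrable, since $r>\chi$.

\begin{lemma}\label{lemG}
The function $G(s)=(-1)^rs^{r-\chi}\Psi^{(r)}(s)$ on $(0,\delta)$ satisfies $G(s/b)=G(s)$, and
\begin{equation}\label{eqG}
G(s)=\sum_{j=1}^J\ell_jb^{(j-1)\chi}M(b^{j-1}s)+o(1)\qquad\text{as }s\downarrow0.
\end{equation}
Moreover, $c\le p(u)\le C$ for $u\ge1$.
\end{lemma}
\noindent{\bf Proof.}
We use the moment bound in \cite[Section 4.1]{JO1}. In our setting, it states that $\E\,\omega(T)^\alpha<\infty$ whenever $m\int y^\alpha\nu(dy)<1$, that is, for $\alpha<\chi$. Thus, as $s\downarrow0$, we have $|\gamma(s)-x_*|=O(s^c)$, while $M(s)$ and the derivatives $\varphi^{(j)}(s)$ with $j<r$ are $O(s^{-\epsilon})$ for every $\epsilon>0$. For $v\in H^\infty(\Omega)$, the chain rule gives
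\begin{equation}\label{eqGv}
G_v(s):=(-1)^rs^{r-\chi}(v\circ\gamma)^{(r)}(s)=\sum_j\partial_{y_j}v(x_*)\,b^{(j-1)\chi}M(b^{j-1}s)+o(1).
\end{equation}
The choice $v=e_1$ yields \eqref{eqG}.

By \eqref{invariant}, $G_{\cL v}(s)=\mu G_v(s/b)$. Take $v=(\cL-\mu)e_1$. A power of $\cL-\mu$ annihilates $v$, so $G_v(b^{-n}s)$ is a polynomial in $n$. It tends to zero by \eqref{eqGv}, because $d_yv(x_*)=0$. Hence $G_v=0$, which says that $G(s/b)=G(s)$.

In particular $G$ is bounded. The terms of the sum in \eqref{eqG} are positive, so $M$ is bounded near zero. This gives $\P(u<\omega(T)\le2u)\le Cu^{-\chi}$, and a dyadic sum gives $p\le C$.

For the lower bound, recall that $T$ has depth at least $n$ with probability at least $cm^n$ \cite{HSV}. Let $\Pi_n$ be the partial products of an independent sequence with law $\nu$, and let $N=\min\{n:\Pi_n>u\}$, a bounded stopping time. Considering the path to a deepest vertex, chosen independently of the biases, we see that $\P(\omega(T)>u)\ge c\,\E m^N$. Since $m^n\Pi_n^\chi$ is a martingale, $1=\E[m^N\Pi_N^\chi]\le(b^Ju)^\chi\,\E m^N$. $\Box$

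\medskip
The next two propositions carry the weight of the argument.

\begin{prop}\label{proptrans}
If $b$ is transcendental, then $\Psi$ is not continuable.
\end{prop}

\begin{prop}\label{propalg}
If $b$ is algebraic and $\Psi$ is continuable, then $\Psi$ is an algebraic function.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thmrigid}.}
Write $q(u)=\sum_{n\in\Z}q_nu^{it_n}$, where $t_n=2\pi n/\log b$. The coefficients $q_n$ decay exponentially, and $q_0>0$ by Lemma \ref{lemG}. Replacing $p$ by $q$ in \eqref{defM} changes $M(s)$ by $o(1)$. So \eqref{eqG} and the periodicity of $G$ give the identity
\begin{equation}\label{fourier}
G(s)=\Big(\sum_j\ell_jb^{(j-1)\chi}\Big)\sum_{n\in\Z}q_n\,(\chi-it_n)\,\Gamma(r-\chi+it_n)\,s^{-it_n}.
\end{equation}
By Stirling's formula, the series converges locally uniformly in a sector $|\arg s|<\pi/2+\epsilon$. Integrating $r$ times, we find that $\Psi$ is continuable. By the two propositions, $b$ is an algebraic number and $\Psi$ is an algebraic function.

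It follows that $s^{\chi-r}G(s)$ is a non-zero algebraic function. As $s\downarrow0$, it is therefore asymptotic to a non-zero multiple of a rational power of $s$. Since $G(s/b)=G(s)$, the function $G$ is constant and $\chi$ is rational. By \eqref{fourier}, $q$ is constant. If $\chi$ were an integer, then $\Psi^{(r)}$ would be a non-zero multiple of $1/s$, and $\Psi^{(r-1)}$ would not be algebraic. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thmmain}.}
The first statement implies the second by \cite[Theorem 2]{BAH}, and the second implies the third. Suppose that $\nu$ is lattice. By Lemma \ref{lemG}, $p$ lies between positive constants on $[1,\infty)$. It has no limit at infinity, by Theorem \ref{thmrigid} with $q$ constant. This proves the displayed inequalities.

If the tail were regularly varying, these bounds would force $p$ to be slowly varying. Then \eqref{defM}, \eqref{eqG} and dominated convergence would give $G(s)=c\,p(1/s)+o(1)$ with $c>0$. The log-periodic function $G$ would be slowly varying, hence constant, and $p$ would have a limit. $\Box$

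\section{The proof of Proposition \ref{proptrans}}\label{sectrans}

When $b$ is transcendental, the phases $e^{-ib^k\tau}$ behave like independent uniform variables. We first show that, for such phases, the curve satisfies no relation from a prescribed finite-dimensional space. Products of circles carry Haar measure.

\begin{lemma}\label{lemnorel}
Let $W$ be a finite-dimensional space of holomorphic functions on $\Omega$. For almost every $z\in\T^\N$, no non-zero element of $W$ vanishes on $\gamma_z$.
\end{lemma}
\noindent{\bf Proof.}
Suppose that the conclusion fails on a set $A$ of positive measure. By compactness, there is $K$ such that non-zero elements of $W$ vanish to order at most $K$ at the points $\gamma_z(0)$. Let $W'$ be spanned by the partial derivatives of order at most $K$ of elements of $W$. For each $z\in A$, successive differentiation produces $v\in W'$ that vanishes on $\gamma_z$ while $dv$ does not. Then $d_yv$ does not vanish on $\gamma_z$ either, as we see by differentiating $v\circ\gamma_z=0$.

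Shrinking $A$, we may assume that the space $X_z=\{w\circ\gamma_z:w\in W'\}$ has the same dimension $N$ for all $z\in A$. By Fubini's theorem, we may fix $z\in A$ which, for every $k$, is a limit of other points of $A$ that differ from it only in coordinate $k$. Fix $v$ as above for this $z$. We claim that
$$
u_k(s):=z_k\,\partial_{z_k}\,v(\gamma_z(s))\quad\text{belongs to $X_z$ for every $k$.}
$$
Choose $w_1,\dots,w_N\in W'$ and $s_1,\dots,s_N\in D_+$ with $\det\big(w_i(\gamma_z(s_j))\big)\ne0$. Let $z(\zeta)$ be obtained from $z$ by replacing $z_k$ with a nearby $\zeta$. There are unique coefficients $\xi_i(\zeta)$ such that $v-\sum_i\xi_i(\zeta)w_i$ vanishes at the points $\gamma_{z(\zeta)}(s_j)$. They are analytic in $\zeta$ and vanish at $z_k$. When $z(\zeta)\in A$, this combination vanishes on all of $\gamma_{z(\zeta)}$, because $X_{z(\zeta)}$ has dimension $N$. Differentiating along such values of $\zeta$ proves the claim.

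We now show that the functions $u_k$ decay too quickly in $s$ to lie in a finite-dimensional space. Define row vectors by $\alpha_0=d_yv(\gamma_z(s))$ and $\alpha_{k+1}=\alpha_kB(a_k)$. The chain rule gives $u_k=\alpha_{k,1}\varphi_k$. By \eqref{matrix} and Lemma \ref{lemlog},
\begin{equation}\label{upper}
\sup_{[\delta/3,\delta/2]}|u_k|\le C^{k+1}\exp(-b^k\delta/3).
\end{equation}
None of $\alpha_0,a_0,a_1,\dots$ vanishes identically, so there are arbitrarily small $t>0$ at which all are non-zero. The relations $\alpha_{k,j+1}=\alpha_{k+1,j}-a_k\nu_j\alpha_{k,1}$ imply that $|\alpha_k|\le C\max_{0\le j<J}|\alpha_{k+j,1}|$. Also, $|\alpha_{k+1}|\ge c|a_k||\alpha_k|$. For such $t$ and all large $k$, Lemma \ref{lemlog} therefore gives
\begin{equation}\label{lower}
\max_{0\le j<J}|u_{k+j}(t)|\ge\exp(-C_1b^kt),
\end{equation}
where $C_1$ does not depend on $t$. Fix such a $t<\delta/(3C_1)$. The supremum over $[\delta/3,\delta/2]$ is a norm on the finite-dimensional space $X_z$, so evaluation at $t$ is bounded for this norm. This contradicts \eqref{upper} and \eqref{lower}. $\Box$

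\medskip
\noindent{\bf Proof of Proposition \ref{proptrans}.}
Suppose that $\Psi$ is continuable. Choose a compact interval $I\subset(0,\delta)$ of positive length on which $d_ye_1(\gamma(i\theta))\ne0$. For $\theta\in I$, put
$$
V_\theta(s,y)=e_1(s+i\theta,y)-\Psi(s+i\theta),\qquad V_{\theta,n}=V_\theta\circ\cF^n_{z^\theta}.
$$
There is $n_0$ such that the functions $V_{\theta,n}$, for $n\ge n_0$ and $\theta\in I$, are defined and uniformly bounded on $\Omega$. By \eqref{invariant}, $V_{\theta,n}$ vanishes on $\gamma_{\sigma^nz^\theta}$. Its norm is non-increasing in $n$. Applying \eqref{matrix} and Cauchy's estimate to $d_yV_{\theta,n}$ at $\gamma_{\sigma^nz^\theta}(0)$, we obtain
$$
\log\|V_{\theta,n}\|\ge-Cn-\sum_{k<n}\lambda(b^k\theta).
$$
Let $\theta$ be uniform on $I$. By Lemma \ref{lemlog}, the non-negative numbers
$$
\Delta_k=\log\big(\|V_{\theta,k-1}\|/\|V_{\theta,k}\|\big),\qquad n_0<k\le n,
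$$
have expected sum at most $Cn$.

We select good times as in Pliss's lemma \cite{Pliss}. Call $k$ bad if $\Delta_{k-j+1}+\dots+\Delta_k>Aj$ for some $1\le j\le k-n_0$. Working down from $n$, we can cover the bad indices by disjoint blocks of this kind. Their number is thus at most $A^{-1}\sum_k\Delta_k$. Let $k$ be uniform on $\{n_0+1,\dots,n\}$ and independent of $\theta$. For a suitable constant $A$, with probability at least $1/2$,
\begin{equation}\label{pliss}
\|V_{\theta,k-j}\|\le e^{Aj}\|V_{\theta,k}\|\qquad\text{for }0\le j\le k-n_0.
\end{equation}

For $R\ge1$, let $\mathcal Z_R$ be the set of $z\in\T^\Z$ for which there are $v_0,\dots,v_R\in H^\infty(\Omega)$ satisfying
\begin{equation}\label{chain}
v_{j-1}=v_j\circ\cF_{z_{-j}},\quad\|v_j\|\le e^{Aj},\quad\|v_0\|=1,\quad v_0\text{ vanishes on }\gamma_{(z_0,z_1,\dots)}.
\end{equation}
These sets decrease in $R$. They are closed by Montel's theorem, since composition with $\cF_\zeta$ turns locally uniform convergence into uniform convergence. If \eqref{pliss} holds and $k\ge n_0+R$, then $(e^{-ib^{k+j}\theta})_{j\in\Z}\in\mathcal Z_R$. The powers of $b$ are linearly independent over $\Q$, so by Weyl's criterion this random sequence converges in law to Haar measure as $n\to\infty$. Each $\mathcal Z_R$ thus has measure at least $1/2$, and so does their intersection. At each point of the intersection, a diagonal argument gives an infinite sequence satisfying \eqref{chain}.

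By Fubini's theorem, we may fix $(z_j)_{j<0}$ so that such an infinite sequence exists for a set of $(z_j)_{j\ge0}$ of positive measure. Let $\Phi_j=\cF_{z_{-j}}\circ\dots\circ\cF_{z_{-1}}$. Let $W$ be the linear space of those $v$ that can be written, for every $j$, as $v_j\circ\Phi_j$ with $\|v_j\|=O(e^{Aj})$. We will contradict Lemma \ref{lemnorel} if we show that $W$ is finite-dimensional.

The sets $\Phi_j(\Omega)$ lie in one compact subset of $\Omega$ and have diameter at most $Ce^{-cj}$. Fix $K$ with $cK>A$. Replacing $v_j$ by its Taylor polynomial of degree $K$ at $\Phi_j(x_*)$ changes $v$ by $o(1)$ in norm as $j\to\infty$. The approximations lie in a space that does not depend on $v$ and has dimension at most $\binom{K+J+1}{J+1}$. Linear independence is an open condition, so $\dim W$ obeys the same bound. $\Box$

\section{The proof of Proposition \ref{propalg}}\label{secalg}

For algebraic $b$, the function $\varphi$ has $e^{-L}$-almost periods of size $e^{O(L)}$. We need one that is reached by an orbit which does not come close to the zeros of $f'$ too often. The next lemma is proved in Appendix \ref{appperiod}.

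\begin{lemma}\label{lemperiod}
Let $b$ be algebraic, and let $I\subset(0,\infty)$ be a compact interval of positive length. There is $C$ such that, for every large integer $L$, there are an integer $n\in[L,CL]$ and $\theta\in I$ satisfying
\begin{gather}
\sup_{\re s\ge0}\big|\gamma_{\sigma^nz^\theta}(s)-\gamma(s)\big|\le e^{-L},\label{close}\\
\sum_{k=0}^{n-1}\min\{L,\lambda(b^k\theta)\}\le CL.\label{cost}
\end{gather}
\end{lemma}

\noindent{\bf Proof of Proposition \ref{propalg}.}
Suppose that $\Psi$ is continuable but not algebraic. Let $d$ be the transcendence degree over $\C$ of the functions $e_j\circ\gamma$, $0\le j\le J$, on $D_+$. The first two are $s$ and $\Psi$, so $d\ge2$. After reordering $e_2,\dots,e_J$, we may assume that the first $d$ are algebraically independent. We will find a polynomial relation among them. Constants in this proof do not depend on $L$, which is always taken large.

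\medskip
\noindent{\it Step 1: near a point of the imaginary axis, the curve lies in a manifold of dimension $d-1$.}
For $d\le j\le J$, choose a non-zero polynomial $Q_j(X_0,\dots,X_{d-1},X_j)$ that vanishes on $e\circ\gamma$ and has least degree in $X_j$. Then $\prod_j(\partial_{X_j}Q_j)(e\circ\gamma)$ is a non-zero holomorphic function on $D_+$, continuous up to the imaginary axis. It cannot vanish on a segment of this axis. Choose $\theta_0>0$ so that this function is non-zero at $i\theta_0$ and $e$ is a coordinate system at $\gamma(i\theta_0)$. Set
$$
H'=(e_0,e_2,\dots,e_{d-1}),\qquad H''=\big(e_1-\Psi(e_0),\,Q_d(e),\dots,Q_J(e)\big).
$$
In the coordinates $e$, the Jacobian of $H=(H',H'')$ is triangular up to the order of its rows. So $H$ is biholomorphic near $\gamma(i\theta_0)$. The $J+2-d$ components of $H''$ vanish on the part of $\gamma$ near this point.

Let $I$ be a small interval about $\theta_0$. For $\theta\in I$, the maps $H_\theta(s,y)=H(s+i\theta,y)$ are uniformly bounded and bi-Lipschitz on balls of a fixed radius about $\gamma_{z^\theta}(0)$. Take $n$ and $\theta$ from Lemma \ref{lemperiod}, write $z=z^\theta$, and set
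$$
\Theta=(\Theta',\Theta'')=H_\theta\circ\cF_z^n.
$$
This map is defined on $\Omega$ and bounded uniformly in $L$. By \eqref{invariant}, $\Theta''$ vanishes on $\gamma_{\sigma^nz}$.

\medskip
\noindent{\it Step 2: passing to an exponentially small ball.}
Let $l=\lfloor c_0L\rfloor$ and $v_j=(\cL|_E)^{-l}e_j$, where $c_0>0$ is so small that $\|v_j\|\le e^{L/2}$. For $s\in(0,\delta)$,
\begin{equation}\label{pullback}
v_j\big(\gamma(b^{-l}s)\big)=e_j\big(\gamma(s)\big).
\end{equation}
Put $x_s=\gamma_{\sigma^nz}(b^{-l}s)$, so that $\Theta''(x_s)=0$. By \eqref{close}, $x_s$ is within $e^{-L}$ of $\gamma(b^{-l}s)$, which is within $Ce^{-cl}$ of $x_*$. So, for a constant $c_1\in(0,1)$, the ball $\mathcal B$ of radius $e^{-c_1L}$ about $x_*$ contains $\gamma_{\sigma^nz}(0)$ and the ball of radius $2e^{-L}$ about every $x_s$.

We claim that there is a constant $A$ such that, for connected $S\subset\mathcal B$,
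\begin{equation}\label{expand}
\diam S\ge e^{-L}\quad\Longrightarrow\quad\diam\Theta(S)\ge e^{-AL}.
\end{equation}
Apply $\cF_{z_{n-1}},\dots,\cF_{z_0}$ to $S$ in turn, and follow the quantity $X=\log(1/\diam)$. Just before $\cF_{z_k}$ is applied, the set lies within $Ce^{-c_1L}$ of $\gamma_{\sigma^{k+1}z}(0)$. At this point, $|f'(\nu\cdot y)|=e^{-\lambda(b^k\theta)}$. If $\lambda(b^k\theta)\le c_1L/2$, Lemma \ref{lemdiam} thus shows that $X$ increases by at most $C+2\lambda(b^k\theta)$. These increments have sum $O(L)$, by \eqref{cost} and $n\le CL$. By \eqref{cost} again, the number of other steps is bounded. At each of them, Lemma \ref{lemdiam} shows that $X$ becomes at most $CX+C$. Hence $X$ remains $O(L)$. As $H_\theta$ is bi-Lipschitz, \eqref{expand} follows.

\medskip
\noindent{\it Step 3: replacing the maps by polynomials of bounded degree.}
Let $\tilde\Theta$ and $\tilde v_j$ be the Taylor polynomials of degree $K$ at $x_*$ of $\Theta$ and $v_j$. Since $\mathcal B$ is exponentially small, we can choose $K$ independently of $L$ so that
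$$
|\tilde\Theta-\Theta|\le e^{-AL}/4,\qquad|\tilde v_j-v_j|\le e^{-L}\qquad\text{on }\mathcal B.
$$
Fix $s\in(0,\delta)$, and let $O$ be the component containing $x_s$ of
$$
\big\{x:|x-x_s|<2e^{-L},\ |\Theta(x)-\Theta(x_s)|<e^{-AL}/3\big\}.
$$
By \eqref{expand}, $\diam O<e^{-L}$. Therefore $|\Theta-\Theta(x_s)|=e^{-AL}/3$ on all of $\partial O$. The zero sets in $O$ of $\Theta-\Theta(x_s)$ and $\tilde\Theta-\Theta(x_s)$ are compact analytic sets, so they are finite. By Rouch\'e's theorem for holomorphic maps of $\C^{J+1}$, the two maps have the same positive number of zeros in $O$, counted with multiplicity. Let $x'_s\in O$ be a zero of the second.

Then $\tilde\Theta''(x'_s)=0$. An isolated zero of a holomorphic map has positive local degree, so $\tilde\Theta''$ maps every neighbourhood of $x'_s$ onto a neighbourhood of zero. Also, by \eqref{pullback} and Cauchy's estimate for $dv_j$,
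\begin{equation}\label{approx}
\big|\tilde v_j(x_s')-e_j(\gamma(s))\big|\le Ce^{-L/2}.
\end{equation}

\medskip
\noindent{\it Step 4: elimination.}
Write $\tilde v=(\tilde v_0,\dots,\tilde v_{d-1})$. The components of $\tilde\Theta''$ and $\tilde v$ are $J+2$ polynomials of degree at most $K$ in $J+1$ variables. By counting dimensions, they satisfy a non-trivial polynomial identity
$$
\sum_\alpha(\tilde\Theta'')^\alpha\,P_\alpha(\tilde v)=0,
$$
of degree bounded in terms of $K$ and $J$. Let $k$ be the least value of $|\alpha|$ with $P_\alpha\ne0$. For any $\eta\in\C^{J+2-d}$, Step 3 provides points tending to $x'_s$ at which $\tilde\Theta''=t\eta$, with $t\downarrow0$. Dividing the identity by $t^k$ gives $\sum_{|\alpha|=k}\eta^\alpha P_\alpha(\tilde v(x'_s))=0$. Hence every $P_\alpha$ with $|\alpha|=k$ vanishes at $\tilde v(x_s')$, for every $s\in(0,\delta)$.

Choose a non-zero one, and scale its coefficient vector to have norm one. Along a subsequence of $L\to\infty$, these polynomials converge to a non-zero polynomial $P$. By \eqref{approx},
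$$
P\big(e_0(\gamma(s)),\dots,e_{d-1}(\gamma(s))\big)=0\qquad\text{for all }s\in(0,\delta).
$$
This contradicts algebraic independence. $\Box$

\section{The proof of Proposition \ref{propexample}}\label{secexample}

Let $Z(y)=y(3-y^2)/2$, so that $1-Z(y)=(1-y)^2(y+2)/2$. The function $x\mapsto(1-x)\sqrt{(x+2)/x^3}$ has negative derivative and maps $(0,\infty)$ onto $(-1,\infty)$. We may therefore define a positive analytic function $f$ on $(-2,\sqrt3)$ by
$$
(1-f)\sqrt{(f+2)/f^3}=(1-y)\sqrt{(y+2)/2}.
$$
It satisfies $f(1)=1$, $f'(1)=2^{-1/2}$ and
\begin{equation}\label{cubic}
Z(y)f(y)^3-3f(y)+2=0.
\end{equation}

\begin{lemma}
The Taylor series $\sum_nh_ny^n$ of $f$ has positive coefficients and radius of convergence $\sqrt3$.
\end{lemma}
\noindent{\bf Proof.}
The discriminant $108Z(1-Z)$ of \eqref{cubic} has only real zeros. So $f$ extends holomorphically to the plane slit along $(-\infty,-2]$ and $[\sqrt3,\infty)$. It is $O(1/|y|)$ at infinity, bounded near $-2$, and asymptotic to $c(\sqrt3-y)^{-1/2}$ at $\sqrt3$, with $c>0$. This gives the radius of convergence. Cauchy's formula gives
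\begin{equation}\label{cauchy}
\pi h_n=\int_{\sqrt3}^\infty\frac{\im f(x+i0)}{x^{n+1}}\,dx+(-1)^{n+1}\int_2^\infty\frac{\im f(-x+i0)}{x^{n+1}}\,dx.
\end{equation}

For $x>\sqrt3$, let $\zeta=Z(-x)=-Z(x)>0$. Then $f(x+i0)$ is a root of $\zeta X^3+3X-2$, which has exactly one real root $r_1>0$. The imaginary part of $f(x+i0)$ is positive near $\sqrt3$, and so, by continuity, for all $x>\sqrt3$. Its square is $3r_1^2/4+3/\zeta$.

For $x>2$, the number $f(-x+i0)$ is a root of $\zeta X^3-3X+2$, whose only real root is $-r_2<0$. The square of its imaginary part is thus at most $3r_2^2/4-3/\zeta$. From $\zeta(r_2^3-r_1^3)=3(r_1+r_2)$, we get
$$
\zeta(r_2^2-r_1^2)=\frac{3(r_1+r_2)^2}{r_1^2+r_1r_2+r_2^2}\le4.
$$
Hence $|\im f(-x+i0)|<\im f(x+i0)$ for $x>2$, and \eqref{cauchy} is positive. $\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{propexample}.}
By the lemma, $f$ is the generating function of a law satisfying Hypothesis \ref{hyph}, with $m=2^{-1/2}$. Let $P:[0,1]\to[0,1]$ be the inverse of $Z$, and note that $P(x)\le x$. For $0<x\le1$, both $P(x)/x$ and $f(P(x^2))$ lie in $(0,1]$ and solve $(3X-2)/X^3=x^2$. The left-hand side is strictly increasing on $(0,1]$, so $P(x)=xf(P(x^2))$.

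Thus $P(e^{-t})$ solves \eqref{funeq} for $\nu=\delta_2$ and $t\ge0$. By the contraction principle, it equals $\varphi(t)$. Therefore
$$
1-e^{-t}=(1-\varphi(t))^2(\varphi(t)+2)/2,
$$
and $1-\varphi(t)\sim\sqrt{2t/3}$ as $t\downarrow0$. Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT} gives $\P(\omega(T)>u)\sim\sqrt{2/3}\,u^{-1/2}/\Gamma(1/2)$. $\Box$

\appendix
\section{The proof of Lemma \ref{lemperiod}}\label{appperiod}

We first construct a random almost period in a compact group, and then approximate it by a real number.

\subsection{Two equidistribution estimates}

Let $\G$ be the compact group of characters of the discrete additive group $\Z[b,b^{-1}]$, with Haar probability measure $dg$. A character $g$ determines the sequence $z=(g(b^k))_{k\in\N}$, and we write $F(g)=F(z)$. Put $\sigma g(x)=g(bx)$. For $\tau\in\R$, the character $g_\tau(x)=e^{-i\tau x}$ determines $z^\tau$. Give $\G$ the invariant metric
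$$
\rho(g,g')=\sum_{k\in\Z}m^{|k|/J}\,|g(b^k)-g'(b^k)|.
$$
The maps $\sigma^{\pm1}$ are Lipschitz, and so is $F$, by \eqref{lip}. Also, $\rho(g_\tau,1)\le C|\tau|^c$ for $|\tau|\le1$. We write $\|U\|_{\rm Lip}$ for the sum of the supremum norm and the Lipschitz constant of $U$.

Since $b>1$, the product formula provides an absolute value $|\cdot|_*$ on $\Q(b)$ with $|b|_*<1$. The completion is $\R$ or $\C$, where we use the usual modulus, or else a $p$-adic field. Let $\mathbf e$ be a non-trivial continuous additive character of the completion, and let $Y$ be uniform on its closed unit ball. Define a random element of $\G$ by $\xi(x)=\mathbf e(Yx)$. For $x\ne0$,
\begin{equation}\label{xi}
|\xi(x)-1|\le C|x|_*,\qquad|\E\,\xi(x)|\le C/|x|_*.
\end{equation}
In the archimedean cases, these are elementary. In the $p$-adic case, $\xi(x)=1$ for small $|x|_*$, and $\E\,\xi(x)=0$ for large $|x|_*$. The first bound implies that
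\begin{equation}\label{stable}
\rho(\sigma^k\xi,1)\le Ce^{-ck}\qquad\text{for }k\ge0.
\end{equation}

\begin{lemma}\label{lemequi}
\begin{enumerate}
\item A ball in $\G$ of radius $\epsilon\le1/2$ has measure at least $\epsilon^C$.
\item The average of $U(g_\tau)$ over any interval of length $\Delta\ge1$ differs from $\int U\,dg$ by at most $C\Delta^{-c}\|U\|_{\rm Lip}$.
\item For $g'\in\G$ and $k\ge0$, we have $\big|\E\,U(g'\,\sigma^{-k}\xi)-\int U\,dg\big|\le Ce^{-ck}\|U\|_{\rm Lip}$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
For small $\epsilon$, let $N=\lceil\epsilon^{-3}\rceil$, and let $R$ be the least integer with $m^{R/J}\le\epsilon$. Let $K_\epsilon$ be the probability density on $\G$ proportional to $\prod_{|k|\le R}|1+g(b^k)|^{2N}$. Its Fourier coefficients are supported on
$$
X=\Big\{\sum_{|k|\le R}n_kb^k:\ n_k\in\Z,\ |n_k|\le N\Big\}.
$$
Elements of $X-X$ have logarithmic height $O(\log(1/\epsilon))$. By Liouville's inequality \cite[Section 1.5]{BG}, the non-zero ones satisfy $\epsilon^C\le|x|\le\epsilon^{-C}$ and $|x|_*\ge\epsilon^C$. In particular $|X|\le\epsilon^{-C}$.

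The Fourier coefficients of $K_\epsilon$ have modulus at most one, so $K_\epsilon\le\epsilon^{-C}$. If $\rho(g,1)>C\epsilon$, then $|g(b^k)-1|\ge\epsilon$ for some $|k|\le R$, and hence
$$
K_\epsilon(g)\le K_\epsilon(1)(1-\epsilon^2/4)^N\le\epsilon.
$$
These two bounds prove the first part. They also show that $|U*K_\epsilon-U|\le C\epsilon\|U\|_{\rm Lip}$. For any probability measure $\pi$ on $\G$, we deduce that
$$
\Big|\int U\,d\pi-\int U\,dg\Big|\le\|U\|_{\rm Lip}\Big(C\epsilon+\epsilon^{-C}\max_{x\in X\setminus\{0\}}|\hat\pi(x)|\Big).
$$
For the average in the second part, the maximum is at most $2\epsilon^{-C}/\Delta$. For the law in the third part, it is at most $C\epsilon^{-C}|b|_*^k$, by \eqref{xi}. Taking $\epsilon=\Delta^{-c}$ or $\epsilon=e^{-ck}$, with $c$ small, completes the proof. $\Box$

\medskip
For $j\in\N$, let $U_j=\min\{j,-\log|F|\}$, so that $\|U_j\|_{\rm Lip}\le Ce^j$.

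\begin{lemma}\label{lemsum}
For all positive integers $L,n$ and all $g'_1,\dots,g'_n\in\G$,
$$
\sum_{k=1}^n\E\,U_L(g'_k\,\sigma^{-k}\xi)\le C(n+L).
$$
\end{lemma}
\noindent{\bf Proof.}
The second parts of Lemmas \ref{lemlog} and \ref{lemequi} give $\int U_j\,dg\le C$, uniformly in $j$. So the non-negative numbers $\pi_j=\int(U_j-U_{j-1})\,dg$ are summable. For every $j\ge1$, we have $U_L\le U_j+L(U_j-U_{j-1})$. Let $c$ be the constant in the third part of Lemma \ref{lemequi}, and take $j=j(k)=1+\lfloor ck/2\rfloor$. Then
$$
\E\,U_L(g'_k\,\sigma^{-k}\xi)\le C+L\big(\pi_{j(k)}+Ce^{-ck/2}\big).
$$
Now sum over $k$. $\Box$

\subsection{Choosing the almost period}

\noindent{\bf Proof of Lemma \ref{lemperiod}.}
We choose large integers $A_1,\dots,A_5$ in turn, independently of $L$. By \eqref{stable}, we may take $l=A_1L$ so that $\rho(\sigma^l\xi,1)\le e^{-2L}$. Let $\eta\in\G$ be independent of $\xi$, with density proportional to $\max\{0,e^{-A_2L}-\rho(\cdot,1)\}$. Here $A_2$ is so large that $\rho(\sigma^{-k}\eta,1)\le e^{-2L}$ for $0\le k\le l$. Let $w$ be the density of $g=\eta\,\sigma^l\xi$. It is supported within $2e^{-2L}$ of the identity, and $\|w\|_{\rm Lip}\le e^{CL}$ by the first part of Lemma \ref{lemequi}.

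For $1\le k\le l$, we have $\rho(\sigma^{-k}g,1)\le e^{-2L}+Ce^{-c(l-k)}$. Since $F(1)=m$, it follows that $|F(\sigma^{-k}g)|\ge m/2$ for all but a bounded number of these $k$. For $k>l$, we condition on $\eta$ and use Lemma \ref{lemsum}. Thus, for every $n_1\ge1$,
\begin{equation}\label{haarsum}
\int w\sum_{k=1}^{n_1}U_L\circ\sigma^{-k}\,dg\le C(n_1+L).
\end{equation}

We transfer this bound to the real line. By Lemma \ref{lemequi}, we may choose $\Delta=e^{A_3L}$ so that the average of $w(g_\tau)$ over any interval of length at least $\Delta$ lies in $[1/2,2]$. Next choose $n_1=A_4L$ so that, for $k>n_1$, the function $\tau\mapsto U_L(g_{b^{-k}\tau})$ varies by at most one on intervals of length $2\Delta$. The integrand in \eqref{haarsum} then has Lipschitz norm at most $e^{CL}$. By Lemma \ref{lemequi} again, we may choose $n=A_5L>n_1$ so that $b^nI$ has length at least $\Delta$, and so that the average over $\tau\in b^nI$ of this integrand at $g_\tau$ is at most $CL$.

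For $n_1<k\le n$, divide $b^nI$ into intervals with lengths in $[\Delta,2\Delta]$. On each of them, the average of $w(g_\tau)U_L(g_{b^{-k}\tau})$ is at most twice the average of $1+U_L(g_{b^{-k}\tau})$. Its average over $b^nI$ is therefore at most twice the average of $1+\lambda$ over $b^{n-k}I$. This is bounded by a constant, by Lemma \ref{lemlog}. Altogether,
$$
\int_{b^nI}w(g_\tau)\sum_{k=1}^nU_L(g_{b^{-k}\tau})\,d\tau\le CL\int_{b^nI}w(g_\tau)\,d\tau.
$$
Hence there is $\tau\in b^nI$ with $w(g_\tau)>0$ at which the sum is at most $CL$. For $\theta=b^{-n}\tau$, this is \eqref{cost}. Finally, $\rho(g_\tau,1)\le2e^{-2L}$, which gives \eqref{close} by \eqref{lip}. $\Box$

\end{document}
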